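# Minimum degrees of minimal Ramsey graphs beyond almost-cliques

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a graph $H$ and an integer $q\ge2$. An edge colouring is *good* if it has no monochromatic copy of $H$. A graph is *$q$-Ramsey* if it has no good $q$-colouring. Let $s_q(H)$ be the smallest minimum degree of a subgraph-minimal $q$-Ramsey graph. Let $H_{t,d}$ be $K_t$ with one additional vertex of degree $d$.

### Previous results

Burr, Erdős and Lovász [5] proved $s_2(K_{d+1})=d^2$. The main theorem of Grinshpun, Raina and Sengupta [14] is
$$s_2(H_{t,d})=d^2\qquad(2\le d\le t).$$
Their lower bound holds whenever every vertex of $H$ lies in a $K_{d+1}$, but their upper bound is specific to $H_{t,d}$.

For $d=1$, Fox, Grinshpun, Liebenau, Person and Szabó [10] proved $s_2(H_{t,1})=t-1$. Clemens, Liebenau and Reding [7] showed that $K_t$ and $H_{t,1}$ have different $q$-Ramsey graphs for every $q$.

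The multicolour problem for cliques was introduced in [11]. Attwa, Mattheus, Szabó and Verstraete [1] recently proved $s_q(K_{d+1})\le C_d(q\log q)^2$. I know of no earlier determination of $s_q(H_{t,d})$ with $q\ge3$ and $1\le d<t$, $t\ge3$.

The general bound $s_q(H)\ge q(\delta(H)-1)+1$ of Fox and Lin [12] is attained by cycles of length at least four [4] and by sparse random graphs [3]. For $q=2$ and 3-connected $H$, it is also attained in each of these cases:

- The neighbourhood of a minimum-degree vertex lies in an independent set of size $2\delta(H)-1$ [13].
- $H$ is regular and triangle-free, and $H-N[v]$ is connected for some $v$ [14].

### New results

Call a graph *firm* if it is 2-connected and every 2-vertex cut is a pair of adjacent vertices. All 3-connected graphs and all 2-connected chordal graphs are firm. A vertex is *simplicial* if its neighbourhood is a clique.

Edge-disjoint graphs $\Gamma_1,\dots,\Gamma_q$ on a set $S$ form a *$d$-system* if, for every partition $S=S_1\cup\dots\cup S_q$, some $\Gamma_i[S_i]$ contains $K_d$. Parts may be empty. The least possible $|S|$ is the semisaturation number $\operatorname{ssat}_q(K_{d+1})$; see [1]. If all $\Gamma_i$ must be $K_{d+1}$-free, then for $q,d\ge2$ the least possible $|S|$ is $s_q(K_{d+1})$ [11, Theorem 1.5].

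**Theorem 1.** Let $H$ be firm, with minimum degree $\delta$, and let $q\ge2$.

**(a)** If $H$ has a simplicial vertex of degree $d$, then $s_q(H)\le s_q(K_{d+1})$.

**(b)** If every vertex of $H$ lies in a $K_{\delta+1}$, then
$$\operatorname{ssat}_q(K_{\delta+1})\le s_q(H)\le s_q(K_{\delta+1}).$$
For all $q,\delta\ge2$, each bound is attained by some such $H$.

**(c)** Under the hypothesis of (b), $s_2(H)=\delta^2$. If $\delta=2$, then also $s_3(H)=8$.

The main theorem of [14] is the case $H=H_{t,d}$, $q=2$. Part (c) also covers every $d$-tree with $d\ge2$. It covers every graph obtained by attaching a vertex to a $d$-clique ($d\ge 2$) of a 3-connected graph whose vertices all lie in copies of $K_{d+1}$. By (a), every upper bound for cliques transfers, including $C_d(q\log q)^2$.

Some connectivity is necessary, since $s_2(H_{t,1})=t-1$. We treat this exceptional family separately.

**Theorem 2.** For $t,q\ge3$ we have $s_q(H_{t,1})\le s_{q-1}(K_t)$. Moreover, $s_3(H_{t,1})=(t-1)^2$.

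Next we remove the condition on $H-N[v]$ from the triangle-free result of [14], and allow any number of colours.

**Theorem 3.** If $H$ is firm, $d$-regular and triangle-free, then $s_q(H)=q(d-1)+1$ for all $q\ge2$.

A graph $H$ *has BEL gadgets* if every graph $G$ with a good 2-colouring $\psi$ is an induced subgraph of a graph that has a good 2-colouring, and all of whose good 2-colourings restrict to $\psi$ up to swapping colours. All 3-connected graphs have them [6]; see [17] for more colours. It was conjectured in [14] that all 2-connected graphs do.

**Theorem 4.** There is a 2-connected graph without BEL gadgets.

I do not know whether Theorem 1 holds for all 2-connected graphs.

## 2. A completion lemma

A vertex set $Y$ of an $H$-free graph is *completable* if adding a new vertex adjacent to $Y$ creates a copy of $H$. As in [14], we make sets completable by attaching parts of $H-v$. The difficulty is to show that this creates no copy of $H$.

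**Lemma 5.** Let $H$ be connected, with a simplicial vertex $v$ of degree $d\ge1$. Every $K_{d+1}$-free graph $\Gamma$ is an induced subgraph of an $H$-free graph $G$ in which every $d$-clique of $\Gamma$ is completable.

**Proof.** Put $A=N(v)$ and $S=V(\Gamma)$, and order both sets linearly. For a component $C$ of $H-N[v]$, let $A_C\subseteq A$ be its set of neighbours. For each $C$ and each clique $Y$ of $\Gamma$ with $|Y|=|A_C|$, add a new copy $C_Y$ of $C$. Join it to $Y$ as $C$ is joined to $A_C$, using the order-preserving bijection. This defines $G$.

Every $d$-clique of $\Gamma$ plays the role of $A$ in a copy of $H-v$. It remains to prove that $G$ is $H$-free. Suppose it is not.

Call $Z=C_Y\cup Y$ a *cell*, with *interior* $C_Y$ and *base* $Y$. Let $\pi_Z:Z\to C\cup A_C$ be the natural isomorphism. The interiors are exactly the components of $G-S$. Each base vertex of a cell has a neighbour in its interior.

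*Short maps.* For graphs $F,F'$ and $W\subseteq V(F)$, call an injection $f:W\to V(F')$ *short* if
$$\operatorname{dist}_{F'-f(J)}(f(x),f(y))\le \operatorname{dist}_{F-J}(x,y)$$
for all $J\subseteq W$ and $x,y\in W\setminus J$. Distances may be infinite.

Embeddings are short, and short maps preserve adjacency. Restrictions and compositions of short maps are short. Each $\pi_Z$ is short as a map from a subset of $G$ to $H$. Indeed, a path that leaves $Z$ and returns does so through two vertices of the base, and these are adjacent.

Call a set $W$ with $N[v]\subseteq W\subseteq V(H)$ *confined* if every short map $W\to V(G)$ has its image in a single cell. A short image of $N[v]$ is a $(d+1)$-clique. It therefore has a vertex outside $S$, and lies in that vertex's cell. So $N[v]$ is confined. Fix a maximal confined set $W$.

Short maps $f:W\to V(G)$ exist, because $H$ embeds in $G$. For each one, $f(W)\not\subseteq S$, so a unique cell contains $f(W)$. Define
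$$X_f=f(W)\cap S,\qquad h(f)=\operatorname{dist}_{G-X_f}\bigl(f(W)\setminus X_f,\ S\setminus X_f\bigr).$$
Then $h(f)=\infty$ exactly when $X_f$ is the whole base of that cell.

Let $j\le d$ be the maximum of $|X_f|$. Let $h$ be the minimum of $h(f)$ subject to $|X_f|=j$. Choose $f_0$ attaining both, with cell $Z_0$.

A *replica* is the image of a short map $W\to V(H)$. Both $W$ and $U_0=\pi_{Z_0}f_0(W)$ are replicas. Since $|U_0|=|W|$ and $v\notin U_0$, we have $U_0\not\subseteq W$. The set $J=U_0\cap A$ has size $j$ and lies in $W$.

*Case 1: $h<\infty$.* A path realising $h(f_0)$ lies in $Z_0$. Projecting it gives $u\in U_0\setminus J$ and $a\in A\setminus J$ with $\operatorname{dist}_{H-J}(u,a)\le h$.

By maximality of $W$, some short map $f:W\cup U_0\to V(G)$ has its image in no single cell. Both $f(W)$ and $f(U_0)$ are short images of $W$, so they lie in cells, and these cells are different. Hence $f(J)\subseteq S$. Maximality of $j$ gives
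$$f(W)\cap S=f(U_0)\cap S=f(J).$$
Thus $f(u)$ and $f(a)$ lie in different components of $G-S$. They are joined in $G-f(J)$ by a path of length at most $h$, which must have an internal vertex in $S\setminus f(J)$. The short map $g=f\pi_{Z_0}f_0$ therefore has $|X_g|=j$ and $h(g)<h$, a contradiction.

*Case 2: $h=\infty$.* Now, whenever a short image of $W$ has $j$ vertices in $S$, these form the whole base of its cell.

Call two replicas *linked* if they share at least $j$ vertices. Let $\mathcal U$ consist of the replicas reachable from $W$ by a chain of links, and put $W'=\bigcup\mathcal U$. Since $U_0\in\mathcal U$, we have $W'\supsetneq W$. So some short map $f:W'\to V(G)$ has its image in no single cell.

For $U\in\mathcal U$, let $Z_U$ be the cell containing $f(U)$. Suppose $U,U'$ are linked and $Z_U\ne Z_{U'}$. Then $f(U\cap U')\subseteq S$, so this set has size exactly $j$ and is the base of both cells. The cells $Z_U$ are not all equal. It follows that they all have the same base $Y$, and $|Y|=j$.

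We claim that $\pi_{Z_U}f(U)\subseteq W'$ for every $U\in\mathcal U$. Follow a chain of links from $U$ to a replica with a different cell, stopping just before the cell first changes. This gives $U=U_1,\dots,U_r$, all with cell $Z=Z_U$, and $Y\subseteq f(U_r)$. Since $\pi_Z(Y)\subseteq A\subseteq W$, the sequence
$$\pi_Zf(U_1),\ \dots,\ \pi_Zf(U_r),\ W$$
is a chain of linked replicas. This proves the claim.

For $x\in W'\setminus f^{-1}(Y)$, put $p(x)=\pi_Zf(x)$, where $Z$ is the cell whose interior contains $f(x)$. By the claim, $p(x)\in W'\setminus N[v]$. The map $p$ is injective, because different cells with base $Y$ come from different components of $H-N[v]$. Hence $|W'|-j\le |W'|-(d+1)$, contradicting $j\le d$. ∎

## 3. Forcing a colouring

We replace BEL gadgets by graphs that force a given colouring on *some* copy of $G$.

A family of hypergraphs is a *forest* if it can be enumerated so that each member meets the union of its predecessors either in at most one vertex, or exactly in a hyperedge common to it and a predecessor. We use the ordered form of the following theorem of Reiher and Rödl [15], as stated in [16, Theorem 3.1].

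**Girth Ramsey theorem.** For every ordered linear uniform hypergraph $\mathcal F$ and all $r,\ell$, there is an ordered linear hypergraph with a family $\mathscr C$ of ordered copies of $\mathcal F$ such that:

1. every $r$-colouring of the hyperedges makes some member of $\mathscr C$ monochromatic;
2. every $\mathscr N\subseteq\mathscr C$ with $2\le|\mathscr N|\le\ell$ becomes a forest after adding at most $|\mathscr N|-2$ members of $\mathscr C$.

In particular, for $\ell\ge2$, any two members form a forest. We apply the theorem to one class of edges at a time, a device also used in [2].

**Lemma 6.** Let $H$ be firm, and let $\psi$ be a good $q$-colouring of a graph $G$. There is a graph $F$ that has a good $q$-colouring, such that every good $q$-colouring of $F$ contains a copy of $(G,\psi)$ up to a permutation of the colours.

**Proof.** We may assume that $G$ has an edge.

*Step 1: decomposing $H$.* A *brick* is a triangle or a 3-connected graph. We use the following immediate fact.

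(∗) If two graphs intersect in at most one vertex, or exactly in a common edge, then every brick in their union lies in one of them.

A firm graph is a union of bricks $B_1,\dots,B_m$, where each $B_i$ with $i\ge2$ meets the union of the earlier ones exactly in an edge. Moreover, $B_1$ can be chosen to contain any prescribed edge.

To see this, split a firm graph that is not a brick into two smaller graphs along a separating edge $xy$. Both are firm, since a cut of either is a cut of the whole graph. By induction, decompose first a part containing the prescribed edge, and then the other part starting at $xy$.

Fix such a decomposition of $H$, and put $b=\max_i e(B_i)$. Choose one edge from each $B_i$, having an end outside the earlier bricks. These edges form an acyclic set $M$. By (∗), every brick in $H-M$ has fewer than $b$ edges.

*Step 2: a template.* A *configuration* is a $q$-coloured graph with a family of *marked* induced copies of $(G,\psi)$, pairwise sharing at most one vertex. Each marked copy carries a fixed isomorphism from $G$. Edges outside the marked copies are *light*.

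A configuration is *safe* if each monochromatic brick with at most $b$ edges either lies in a marked copy, or is entirely light and has fewer than $b$ edges.

The colouring of a safe configuration is good. Indeed, in a monochromatic $H$, each brick $B_i$ with $i\ge2$ shares an edge with an earlier one. So either all these bricks lie in one marked copy, or all are light. The first contradicts the goodness of $\psi$, and the second contradicts the definition of $b$.

Let $T$ be the disjoint union of the following configurations.

- **(i)** For all distinct colours $i,j$: an entirely light copy of $H$, with $M$ coloured $i$ and $H-M$ coloured $j$.
- **(ii)** For each $e\in E(G)$ and colour $j\ne\psi(e)$: a copy of $H$ in which $H-M$ is light of colour $j$, and each edge of $M$ is identified with the edge $e$ of its own new marked copy.

By (∗) and the choice of $M$, the configuration $T$ is safe. Order $V(G)$ and $V(H)$, and make the identifications in (ii) order-preserving. Then $V(T)$ can be ordered so that all the fixed isomorphisms preserve order.

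*Step 3: amplification.* Apply the girth Ramsey theorem, with $r=q^{e(G)}$ and $\ell=b$, to the hypergraph formed by the vertex sets of the marked copies in $T$. Extend each member of $\mathscr C$ to a copy of $T$, using new private vertices for vertices in no hyperedge. Let $T_0$ be the union. By the ordering, copies sharing a hyperedge induce the same marked copy on it.

For $i=1,\dots,q$, obtain $T_i$ from $T_{i-1}$ in the same way. This time apply the theorem, with $r=q$ and $\ell=b$, to the graph formed by the light edges of colour $i$, ordered arbitrarily.

At each stage, two copies meet in at most a vertex, a common marked copy, or a common light edge. Hence every $T_i$ is a configuration.

At each stage, a brick with at most $b$ edges lies in the union of a forest of copies. For $i\ge1$, fact (∗) shows that it lies in one copy. The same holds for $T_0$: a marked copy is attached to the rest of $T$ along a single edge, so gluing on $T$ along a marked copy amounts to gluing on the rest of $T$ along that edge. Thus every $T_i$ is safe. Let $F$ be the graph underlying $T_q$.

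*Step 4: arbitrary good colourings.* Take any good $q$-colouring of $F$, and use the Ramsey properties in reverse order. We obtain a copy of $T$ in which all light edges of original colour $i$ receive one colour $\sigma(i)$, and all marked copies receive the same colouring $\alpha$ of $E(G)$.

By (i), $\sigma$ is a permutation. By (ii), $\alpha(e)\ne\sigma(j)$ whenever $j\ne\psi(e)$. Hence $\alpha=\sigma\circ\psi$. ∎

A vertex set is *blocking* for a good colouring if that colouring has no good extension to a new vertex adjacent to the set.

**Lemma 7.** Suppose $F$ has a good $q$-colouring, and every such colouring has a blocking set of size $m$. Then $s_q(H)\le m$.

**Proof.** For each $m$-subset of $V(F)$, add a new vertex adjacent to it. The resulting graph is $q$-Ramsey. Any minimal $q$-Ramsey subgraph contains a new vertex, whose degree is at most $m$. ∎

**Corollary 8.** Let $H$ be firm. Let $G_1,\dots,G_q$ be edge-disjoint $H$-free graphs whose vertex sets contain $S$. Suppose that in every partition $S=S_1\cup\dots\cup S_q$, some $S_i$ is completable in $G_i$. Then $s_q(H)\le|S|$.

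**Proof.** Give $G_i$ colour $i$. This colouring of the union is good, and $S$ is blocking. Apply Lemmas 6 and 7. ∎

## 4. Proof of Theorem 1

We first recall a standard construction. The *product* of graphs $\Phi_1,\dots,\Phi_q$ has vertex set $\prod_iV(\Phi_i)$. Two tuples are joined in colour $i$ if they first differ in coordinate $i$, and their entries there are adjacent. The colour-$i$ graph has the same clique number as $\Phi_i$. Also:

(†) In every partition $V_1\cup\dots\cup V_q$ of the product, some $V_i$ spans a copy of $\Phi_i$ in colour $i$.

Indeed, if every possible first coordinate occurs in $V_1$, take $i=1$. Otherwise fix a first coordinate that does not occur, and use induction.

**(a)** Take a $d$-system of $K_{d+1}$-free graphs $\Gamma_i$ on a set $S$ of size $s_q(K_{d+1})$. Extend each $\Gamma_i$ by Lemma 5, using disjoint sets of new vertices. Corollary 8 applies.

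**(b)** A vertex of degree $\delta$ is simplicial, so (a) gives the upper bound.

For the lower bound, let $z$ be a vertex of a minimal $q$-Ramsey graph $F$, and take a good colouring of $F-z$. Every extension puts $z$ in a monochromatic $H$, and hence in a monochromatic $K_{\delta+1}$. So the colour classes on $N(z)$ form a $\delta$-system.

The upper bound is attained by $K_{\delta+1}$. For the lower bound, take a $\delta$-system on $m=\operatorname{ssat}_q(K_{\delta+1})$ vertices. Let $H$ be $K_\delta$ completely joined to an independent set of size $N>m$. This graph is firm and satisfies the hypothesis of (b).

For each $i$ and each $\delta$-clique $Y$ of $\Gamma_i$, add to $\Gamma_i$ new vertices adjacent exactly to $Y$, until $Y$ has $N-1$ common neighbours. A $\delta$-clique containing a new vertex has only one common neighbour. So the resulting graphs are $H$-free, and each $Y$ is completable. Corollary 8 gives $s_q(H)\le m$.

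**(c)** The product of $q$ copies of $K_\delta$ shows that $s_q(K_{\delta+1})\le\delta^q$. It remains to bound the semisaturation numbers from below.

For $q=2$ we use the argument of [5]. If $|S|<\delta^2$, let $S_2$ be the union of a maximal family of disjoint $\delta$-cliques of $\Gamma_1$, and put $S_1=S\setminus S_2$. The family has fewer than $\delta$ members, so neither $\Gamma_i[S_i]$ contains $K_\delta$.

Finally, $\operatorname{ssat}_3(K_3)\ge8$. I recall this value from Erdős and Gyárfás [8], and include a proof. In a 3-coloured $K_7$, some triple misses a colour, say colour 1. If the other four vertices also miss colour 1, take them as $S_1$, and split the triple into a pair and a singleton. Otherwise take the triple as $S_1$, and split the other four vertices into two pairs, one of colour 1. In both cases the last two parts can be named $S_2,S_3$ so that no $S_i$ spans an edge of colour $i$. ∎

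## 5. Proof of Theorem 2

Let $H=H_{t,1}$ and $k=t-1$. A colouring is good exactly when every monochromatic $K_t$ is a component of its colour class.

### Upper bound

We combine Step 3 of Lemma 6 with an idea from [10]: joining vertices to a vertex-Ramsey graph. By Folkman's theorem [9], there is a $K_t$-free graph $\Phi$ such that every 2-colouring of its vertices has a monochromatic $K_{t-1}$.

Take a $k$-system of $K_t$-free graphs $\Gamma_1,\dots,\Gamma_{q-1}$ on a set $S$ of size $s_{q-1}(K_t)$, and give $\Gamma_i$ colour $i$. Add disjoint copies of $K_t$ in colour $q$, one through each vertex of $S$. Call this coloured graph $G$. Extend it to a coloured graph $T$ as follows.

- For each edge $xy$ of $G$ and each colour $j<q$ other than that of $xy$, add a new product $L_{xy,j}$ with $\Phi_j=K_{t-2}$ and $\Phi_i=\Phi$ for all $i\in\{1,\dots,q\}\setminus\{j\}$. Join $x$ and $y$ to all its vertices in colour $j$.
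- Attach a pendant edge of every colour to every vertex of these products.
- For all distinct colours $i,j$, add a disjoint copy of $H$ with one clique edge coloured $i$ and all other edges coloured $j$.

The only monochromatic copies of $K_t$ in $T$ are the colour-$q$ cliques of $G$, and they are components in colour $q$.

Call an edge *light* if it does not meet $V(G)$. Perform the $q$ light-edge amplifications of Step 3, with $\ell=\binom t2$, to obtain $F$. Since $K_t$ is a brick, each of its copies lies in one copy of $T$. Vertices of copies of $G$ meet no light edge, so they remain private. Thus the resulting colouring of $F$ is good.

Now take any good colouring of $F$. As in Step 4, after renaming colours we find a copy of $T$ whose light edges have their original colours.

Partition $L_{xy,j}$ as follows. Put a vertex in $V_j$ if both its edges to $x,y$ have colour $j$. Otherwise put it in some $V_i$, where $i\ne j$ occurs on one of these two edges.

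If some $V_i$ with $i\ne j$ spanned a colour-$i$ copy of $\Phi$, then $x$ or $y$ would complete a colour-$i$ copy of $K_t$. With a pendant edge this would give a monochromatic $H$. So, by (†), $V_j$ spans a $K_{t-2}$ in colour $j$. Consequently $xy$ does not have colour $j$, and both $x$ and $y$ have a colour-$j$ edge leaving $V(G)$.

It follows that the cliques through $S$ have colour $q$. An edge of $\Gamma_i$ then cannot have colour $q$, so it has colour $i$. Also, each vertex of $S$ has edges of all colours $j<q$ leaving $V(G)$.

Join a new vertex to $S$. An edge of colour $q$ at this vertex creates a monochromatic $H$. If there is no such edge, the $k$-system gives a monochromatic $K_t$, and it has a pendant edge of its colour. Thus $S$ is blocking, and Lemma 7 gives $s_q(H)\le s_{q-1}(K_t)$. For $q=3$ this bound is $k^2$.

### Lower bound for three colours

Suppose a minimal 3-Ramsey graph $F$ has a vertex $z$ of degree less than $k^2$. Choose a good colouring of $F-z$ with the fewest monochromatic copies of $K_t$.

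We claim that these copies are pairwise disjoint. Otherwise, for two colours, say red and blue, the set $W$ of vertices lying in both a red and a blue $K_t$ is nonempty. Let $w\in W$ lie in the red clique $R$ and the blue clique $B$. No red or blue edge joins $R-w$ to $B-w$. So $R$ and $B$ are the only copies of $K_t$ through $w$ that use only red and blue.

In each red or blue $K_t$ meeting $W$, switch one edge meeting $W$ to the other of these two colours. This destroys those monochromatic cliques and creates no new one. Each remaining red or blue $K_t$ avoids $W$, so it was disjoint from all other red or blue copies of $K_t$, and it meets no switched edge. The new colouring is therefore good, contradicting our choice. This proves the claim.

We can thus partition $N(z)=S_1\cup S_2\cup S_3$ so that no vertex of $S_i$ lies in a monochromatic $K_t$ of colour $i+1$ or $i+2$, with indices modulo 3.

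Partition $S_i$ greedily into cliques $C_{i,0},C_{i,1},\dots$ of colour $i+1$, always taking a largest remaining clique. Singletons are allowed, and the sequence is padded with empty sets. Choose $x_1,x_2,x_3$ independently and uniformly from $\{0,\dots,k-1\}$, and put $y_i=k-1-x_{i+2}$. Then
$$\Pr\bigl(|C_{i,y_i}|>x_{i+1}\bigr)\le\frac1{k^2}\sum_y|C_{i,y}|=\frac{|S_i|}{k^2}.$$
These three bounds sum to less than 1. Fix a choice for which none of the three events occurs.

Give colour $i+2$ to the edges from $z$ to $\bigcup_{y<y_i}C_{i,y}$, and colour $i+1$ to its other edges to $S_i$. A colour-$c$ clique joined to $z$ in colour $c$ has at most $x_c$ vertices in $S_{c-1}$, at most $k-1-x_c$ in $S_{c-2}$, and none in $S_c$. So $z$ lies in no monochromatic $K_t$.

By the choice of the $S_i$, the vertex $z$ is not the pendant vertex of a monochromatic $H$ either. Hence $F$ has a good colouring, a contradiction. ∎

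## 6. Proof of Theorem 3

The lower bound is that of [12]. Let $|S|=q(d-1)+1$. It suffices to find an $H$-free graph $G$ in which $S$ is independent and every $d$-subset of $S$ is completable. Corollary 8 then applies to $q$ copies of $G$ sharing only $S$.

If $H$ is bipartite, with $2p$ vertices, take $G=K_{p-1,N}$ for large $N$, with $S$ in the large side. This graph is $H$-free because $H$ has a perfect matching, and every $d$-subset of $S$ is completable.

Otherwise choose $v$ and a component $C$ of $H-N[v]$ with $|C|$ as large as possible. Let $D\ne\emptyset$ be the set of neighbours of $C$. Put $R=V(H)\setminus(C\cup D)$, so $v\in R$.

For $u\in R$, the set $C$ avoids $N[u]$, so maximality gives $D\subseteq N(u)$. Since $H$ is triangle-free, $R$ and $D$ are independent. Thus $N(u)=D$ for all $u\in R$, and $|D|=d$.

Following [14], form $G$ by attaching to each $d$-subset $Y\subseteq S$ a new copy of $H-v$, with $D$ identified with $Y$. Write $C_Y$ for its copy of $C$.

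Suppose $H'\subseteq G$ is a copy of $H$. Deleting all the sets $C_Y$ makes $G$ bipartite, so $H'$ meets some $C_Y$. Vertices of $C_Y$ have degree $d$ in $G$. Hence $H'$ contains $C_Y\cup Y$ and every edge meeting $C_Y$.

There are exactly $|R|$ further vertices in $H'$, and each vertex of the independent set $Y$ needs $|R|$ further neighbours. So $Y$ has $|R|$ common neighbours outside $C_Y$. By construction it has only $|R|-1$, a contradiction. ∎

## 7. Proof of Theorem 4

Given a graph with edges labelled $\mathsf E$ or $\mathsf D$, called a *skeleton*, keep each $\mathsf E$-edge and replace each $\mathsf D$-edge $uw$ by a *diamond*. That is, delete $uw$ and add two adjacent new vertices, both joined to $u$ and $w$. A word in these letters denotes the graph obtained from the correspondingly labelled path. Give $\mathsf E$ length 1 and $\mathsf D$ length 2. Put
$$P_1=\mathsf{EE},\qquad P_2=\mathsf{ED}^3,\qquad P_3=\mathsf D^6.$$

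Let $H$ consist of two vertices $a,b$ joined by four internally disjoint branches
$$\mathsf D,\qquad \mathsf DP_1\mathsf D,\qquad \mathsf DP_2\mathsf D,\qquad \mathsf DP_3\mathsf D.$$
Their lengths are $2,6,11,16$, and $H$ is 2-connected.

**Claim 1.** For every edge $e$ of $H$, the graph $H-e$ contains a copy of some $P_i$ whose ends are the ends of $e$.

An edge of a diamond lies in a triangle, which gives $P_1$. For an edge of $P_1$, the rest of its branch together with the first branch gives $P_2$. For the $\mathsf E$-edge of $P_2$, the same procedure gives $P_3$.

Let $Q_i$ be $H$ with the inner vertices of the displayed $P_i$ deleted. Its *terminals* are the ends of $P_i$. Take two vertices $x,y$. For each $i$ and each of the two orientations, attach $|V(H)|$ internally disjoint copies of $Q_i$ with terminals $x,y$. Call the resulting graph $B$.

**Claim 2.** $B$ is $H$-free.

All triangles of $B$ lie in the inserted diamonds. So an embedding of $H$ maps diamonds onto diamonds, and their ends to ends. The $\mathsf E$-edge of $P_2$ maps to an $\mathsf E$-edge. The path $P_1$ maps to two $\mathsf E$-edges, or runs through an otherwise unused diamond.

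Hence the skeleton of $B$ has two adjacent vertices joined by four internally disjoint paths of lengths $2,6,11,16$. These two vertices must be the copies of $a,b$ in one copy of some $Q_i$, since all other adjacent pairs are joined by at most two internally disjoint paths.

One of the four paths must therefore pass through $x$, $y$ and a second attached copy. Its length is $8+w$ for some $w\in\{2,6,11,16\}$. None of $10,14,19,24$ is a required length. This proves the claim.

Let $G=B+xy$, with $B$ blue and $xy$ red. This colouring is good. Suppose it extends to a good colouring of a graph $F\supseteq G$, and recolour $xy$ blue.

If this creates a blue $H$, then by Claim 1 the original colouring contains a blue $P_i$ with ends $x,y$. One of the suitably oriented copies of $Q_i$ in $B$ avoids its inner vertices. Together they form a blue $H$ in the original colouring, which is impossible.

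So the new colouring is also good, and it makes $G$ monochromatic. Thus no $F$ is a BEL gadget for this coloured graph. ∎
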